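\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\begin{document}
\title{Exact location and logarithmic singularity of a first-order transition
in models with absorbing states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Lipowski's models on the square lattice and the triangular ladder,
where a site is active when the product of its four bond variables is below $r$.
We prove that the density of active sites jumps exactly at $r=0$, where the
models are dual to threshold voter models. Relaxation at this point is
exponential, while the decay time diverges as $|r|^{-1+o(1)}$ from below. Above
the transition the density is $\rho_0+rP(\ln r)+O(r^{6/5})$ with a polynomial
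$P$ of degree at most three, which excludes the reported power laws. A neighbour
of an active site is active with probability
$\frac38+(\frac53+o(1))\,r\ln^3(1/r)$. This quantity remains nonanalytic when
the reactivation probability is used as the control parameter.
\end{abstract}
\maketitle

\section{Introduction}

Most of what is known about transitions into absorbing states comes from
simulations. For discontinuous transitions, especially in one dimension, such
evidence is delicate, because a long transient can imitate a jump~\cite{HIN1}.
Models in which a jump can be proved are therefore valuable.

Two candidates were introduced by Lipowski~\cite{LIP}. He showed that their
sites freeze when the control parameter $r$ is negative. His simulations
suggested a positive density $\rho_0$ of active sites at $r=0$, and a law
$\rho-\rho_0\sim r^\beta$ with $\beta=0.58(1)$ in two dimensions and $0.66(3)$
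in one. Hurtado and Mu\~noz doubted the power law~\cite{HM}. Hinrichsen computed
the probability $W(r)$ that a site is active after its update, and found that it
has a logarithmic singularity~\cite{HIN2}. Assuming that the steady state is
regular in $W$, he proposed $\rho\simeq\rho_0+A(W-\frac12)$ and supported this
numerically. To our knowledge, neither the activity at $r=0$ nor any bound on
the singularity has been proved.

Our tools come from the theory of interacting particle systems. Cox and Durrett
introduced the threshold voter model, its annihilating dual, and its comparison
with the threshold contact process~\cite{CD}. Liggett proved that the latter
process survives~\cite{LIG}, and Handjani proved complete convergence for the
voter model~\cite{HAN}.

Here we observe that Lipowski's dynamics at $r=0$ is this annihilating dual. For
$r\ne0$ the duality is lost, and the activity pattern is no longer a Markov
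process. We show that the active state nevertheless persists for small $r>0$,
and we expand it beyond first order in $r$. This proves the conjectured jump and
disproves the power law. It also shows that $W$ captures the leading logarithm
but that the steady state is not regular in $W$.

\section{Square lattice}

We write $d$ for the dimension, so that the arguments carry over to the ladder.
The bond variables $w_{ij}$ are initially independent and uniform on
$(-\frac12,\frac12)$. Site $i$ is active ($a_i=1$) if $\prod_{j\sim i}w_{ij}<r$,
and otherwise $a_i=0$. Every site of the infinite lattice has a rate-one Poisson
process of \emph{attempts}, each carrying four fresh uniform values. If the site
is active, these replace its four bond variables and the attempt is an
\emph{update}.

Let $\rho(r,t)=\langle a_0\rangle_t$. For $r\ge0$ let $\kappa(r)$ be any limit
point, as $t\to\infty$, of
\[
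\int_0^t\frac14\sum_{j\sim0}\langle a_0a_j\rangle_s\,ds\Big/
\int_0^t\rho(r,s)\,ds .
\]
This is the steady-state probability that a neighbour of an active site is
active. For $r\neq0$ put
\[
\eps=16|r|,\qquad \ell=\ln(1/\eps),\qquad
p=\eps\,(1+\ell+\ell^2/2+\ell^3/6).
\]
For small $r>0$ one has $W=(1+p)/2$~\cite{HIN2}. Positive constants $c,C$ never
depend on $r$ or $t$.

\begin{theorem}
The following hold on the square lattice and on the triangular ladder.

(a) For $r<0$, $\rho(r,t)\to0$. The decay time
$\tau(r)=\int_0^\infty\rho(r,t)\,dt$ is at most $1/\eps$, and for small $|r|$ it
is at least $c/(\eps\ell^4)$.

(b) There is $\rho_0>0$ such that $0\le\rho(0,t)-\rho_0\le Ce^{-ct}$.

(c) There is a polynomial $P$ of degree at most three such that, for small $r>0$
and all $t\ge4\ell^4$,
\begin{equation}
|\rho(r,t)-\rho_0-\eps P(\ell)|\le Cr^{6/5}. \label{main}
\end{equation}

(d) $\kappa(0)=\frac38$, and there is $\gamma>0$ such that, as $r\downarrow0$,
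\begin{equation}
\kappa(r)=\tfrac38+\tfrac58\,p-\gamma\,\eps\ell^2+O(\eps\ell). \label{kappa}
\end{equation}
\end{theorem}

Write $|w_{ij}|=\frac12e^{-X_{ij}}$. A fresh $X_{ij}$ is exponential with mean
one and independent of the sign of $w_{ij}$. The sum of four fresh values
exceeds $\ell$ with probability $p$. Let $X(i)=\sum_{j\sim i}X_{ij}$, let
$\sigma_i$ be the product of the four signs at $i$, and put
$n_i=(1-\sigma_i)/2$. Then
\[
a_i=n_i\mathbf 1\{X(i)<\ell\}\quad(r<0),\qquad a_i=n_i\quad(r=0),\qquad
a_i=n_i+b_i\quad(r>0),
\]
where $b_i=(1-n_i)\mathbf 1\{X(i)>\ell\}$. We call a site positive or negative
according to $\sigma_i$.

Let $N_i$ consist of $i$ and its four neighbours, let $B_R(x)=x+[-R,R]^d$ and
$B_R=B_R(0)$, and let $\ee$ be the first unit vector. Influence travels along
chains of attempts at adjacent sites. The mean number of $k$-step chains from a
given site in time $t$ is at most $(Ct)^k/k!$, so a distance $D\ge C(1+t)$ is
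crossed with probability at most $e^{-D}$. We refer to this as \emph{finite
speed}.

The upper bound in (a) is Lipowski's freezing argument. With probability at
least $\min(\eps,1)$ an update produces a bond with $X_{ij}>\ell$, and then
neither end is ever updated again. The mean number of updates of a site, which
equals $\tau(r)$, is thus at most $1/\eps$. (For $\eps\ge1$ no site is active.)
Since $|\partial_t\rho|\le5$, it follows that $\rho(r,t)\to0$.

\subsection{Duality at $r=0$}

For a finite set $A$ put $\chi_A=\prod_{i\in A}\sigma_i$. This is the product of
the signs of the bonds leaving $A$. Let $\partial A$ be the set of sites $i$ for
which $N_i$ meets both $A$ and its complement, and let $U_i$ average over the
four bonds at $i$. Then $U_i\chi_A=0$ for $i\in\partial A$, and
$U_i\chi_A=\chi_A$ otherwise. At $r=0$ the field $\sigma$ is a Markov process
with generator $\mathcal L=\sum_in_i(U_i-1)$, and
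\[
\mathcal L\chi_A=-\sum_{i\in\partial A}n_i\chi_A
=\frac12\sum_{i\in\partial A}(\chi_{A\triangle\{i\}}-\chi_A).
\]
Its semigroup therefore satisfies
\begin{equation}
S_t\chi_A=\E\,\chi_{A_t},\qquad A_0=A, \label{dual}
\end{equation}
where $A_t$ is the threshold voter model. We construct $A_t$ from its own
rate-one attempts, each carrying a fair coin. A site of $\partial A$ is put in
$A$ on heads and outside $A$ on tails. Other sites do not change.

Initially $\langle\chi_A\rangle=0$ for $A\ne\emptyset$, so the $\sigma_i$ start
as independent fair signs. Hence at $r=0$
\begin{equation}
\langle\chi_A\rangle_t=\Prob(A_t=\emptyset)\ \uparrow\
q(A):=\Prob(A_t\text{ dies out}). \label{q}
\end{equation}
The law of $\sigma$ thus converges to a stationary law $\nu$, with density
$\rho_0=\frac12[1-q(\{0\})]$.

If tails always remove the site, we get the threshold contact process $\eta_t$
with equal birth and death rates. Clearly $\eta^A_t\subset A_t$, where the
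superscript is the initial set. Exchanging heads and tails, the complement of
$A_t$ also contains a threshold contact process. Liggett's theorem~\cite{LIG},
whose original proof is partly computer aided, states that \emph{$\eta_t$ has a
stationary law other than the empty state, both on $\Z$ with range two and on
$\Z^2$ with nearest neighbours}. In the Appendix we derive the following
consequence.

\begin{lemma}\label{spread}
There is $v>0$ with the following property. For every $\delta>0$ there is $R$
such that, for all large $t$ and all integers $|k|\le vt$, the set
$\eta_t^{B_R}$ meets $B_R(k\ee)$ with probability at least $1-\delta$. The same
holds if the initial set is a uniformly random subset of $B_R$.
\end{lemma}

We also need to know that many contacts between $A$ and the negative sites
randomize $\chi_A$. Estimates of this kind are standard for annihilating
systems~\cite{BDD,HAN,CP}.

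\begin{lemma}\label{parity}
Suppose that $m$ boxes of side at most $D$ are at mutual distances at least $5$.
If each contains a negative site of $\sigma$, a site of $A$ and a site outside
$A$, then $|S_1\chi_A(\sigma)|\le(1-c_D)^m$.
\end{lemma}

\begin{proof}
Run $A_t$ for one unit of time. For a negative site $y$ in the boxes, let
$\mathcal E_y$ be the event that the last attempt in $N_y$ is at $y$ and finds
$y$ in the boundary. Take the first $y$, in a fixed order, for which
$\mathcal E_y$ holds, and reverse the coin of that attempt. No later attempt
sees the change. This map is thus a measure-preserving involution which
preserves all the events $\mathcal E_{y'}$ and reverses $\chi_{A_1}(\sigma)$.
Hence $|S_1\chi_A(\sigma)|\le\Prob(\text{no }\mathcal E_y\text{ holds})$.

In each box take a self-avoiding path $i_0,\dots,i_k$ from $\partial A$ to a
negative site. Require that the only attempts in or next to the box be at
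$i_0,\dots,i_k$, in this order, and that for $l<k$ the coin give $i_l$ the state
opposite to that of $i_{l+1}$. Then $\mathcal E_{i_k}$ holds. These requirements
are independent for different boxes, and each has probability at least $c_D$.
\end{proof}

\subsection{The jump}

Divide the lattice into cells $\Lambda_z=2Lz+[-L,L)^d$ and put $T=1+4L/v$.

\begin{lemma}\label{block}
For every $\delta>0$ there is $n$ such that the following holds for all large
$L$. If $\eta_0$ has at least $n$ sites in $\Lambda_0$, then $\eta_T$ has at
least $n$ sites in $\Lambda_\ee$ with probability at least $1-\delta$. The same
is true of the set of negative sites at $r=0$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{spread} with $\delta'=\delta/10$. Among the $n$ given
sites we can choose $m\ge c_Rn$ which lie in translates
$Q_1,\dots,Q_m\subset\Lambda_0$ of $B_R$ at mutual distances at least $5$.

For large $n$, some $Q_k$ is fully occupied by $\eta_1$ with probability at
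least $1-\delta'$. Choose $2n$ disjoint translates of it along $\ee$ inside
$\Lambda_\ee$. Each misses $\eta_T$ with probability at most $\delta'$, and
Markov's inequality gives the first claim.

For the second, choose $2n$ disjoint columns of $\Lambda_\ee$ of width $2R+1$
and full height. Let $A$ be a uniformly random subset of one column. The average
of $\chi_A$ is the indicator that the column has no negative site. By
Eq.~(\ref{dual}), this event has probability $\E\,S_1\chi_{A_{T-1}}(\sigma)$ at
time $T$. Apply Lemma~\ref{spread} to $A$ and to its complement. Each $Q_k$
meets both $A_{T-1}$ and its complement with probability at least $1-2\delta'$,
so at least half of them do with probability at least $1-4\delta'$. By
Lemma~\ref{parity}, the column has no negative site with probability at most
$4\delta'+(1-c_R)^{m/2}\le5\delta'$. Markov's inequality completes the proof.
\end{proof}

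We compare the cells with independent oriented site percolation with steps
$(z,m)\to(z\pm\ee,m+1)$. This is a disjoint union of copies of the usual planar
model. Let $\omega^S_m$ be the set reached at level $m$ from $S$ at level zero.
For a fixed density below and close enough to one, the contour argument gives
these standard estimates~\cite{DUR}.
\begin{itemize}
\item[(P1)] The probability that $\omega^S$ dies out, and the probability that
$\omega_m^{\Z^d}$ misses $S$, are at most $e^{-c|S|}$.
\item[(P2)] The probability that $\omega^0_m$ is nonempty but later dies out, or
is nonempty but fails to extend beyond both $\pm m/2$, is at most $Ce^{-cm}$.
\item[(P3)] For large $k$ and $m\le e^{ck}$, with probability at least $3/4$ the
point $(0,m)$ is reached from level zero by a path that stays within distance
$k$ of $0$.
\end{itemize}
Since $j$ given sites are all closed with probability $c^j$, (P2) also yields
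\begin{equation}
\Prob(0<|\omega_m^0|<cm)\le Ce^{-cm}. \label{size}
\end{equation}

Call a cell \emph{good} if it has at least $n$ negative sites. If $\Lambda_z$ is
good at time $mT$, call $(z,m)$ open when two conditions hold during the next
time $T$. First, no chain of attempts reaches $\Lambda_{z\pm\ee}$ from more than
$M$ cells away. Second, the $r=0$ dynamics, using only the attempts within $M$
cells, makes both cells $\Lambda_{z\pm\ee}$ good. If $\Lambda_z$ is not good,
call $(z,m)$ open as well, except at level zero. Initially such cells are
independent and, for large $L$, rare.

By finite speed, $M$ can be chosen depending on $v$ alone. Given the past, the
events at one level then have a fixed range of dependence, and by
Lemma~\ref{block} their probabilities are as close to one as we wish. By the
theorem of Liggett, Schonmann and Stacey~\cite{LSS}, such a field dominates
independent percolation of density as close to one as we wish. We apply this
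level by level. Cells reached by open paths are good.

The same comparison holds for $A_t$ started from one good cell, if a good cell
is now one with $n$ sites in $A_t$ and $n$ sites outside it. Here we apply
Lemma~\ref{block} to the two contact processes. From now on $n$, $L$ and $T$ are
fixed, with room to close a further small fraction of the sites.

\begin{lemma}\label{voter}
Uniformly in finite $A\ne\emptyset$, we have $q(A)\le1-c$ and
\[
\Prob(A_t\ne\emptyset\text{ but it later dies out})
+\Prob(0<|\partial A_t|<ct)\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
Shift the cells so that a rightmost site of $A$ lies in the leftmost column of
$\Lambda_0$. With probability at least $c$, the only attempts in $\Lambda_0$
during one unit of time add $n$ sites to $A$, which makes the cell good. We then
start the comparison with $\omega^0$. If the first step fails or $\omega^0$
dies, we begin a new trial from the current set, unless it is empty.

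Each trial lasts forever with probability at least $c$, and by (P2) the duration
of a failed trial has an exponential tail. So the total duration of the failed
trials has an exponential tail. This proves the two statements on extinction.

During a trial, each cell of $\omega^0_{m+1}$ has a boundary site within a
bounded distance at all times between levels $m$ and $m+1$. Otherwise its
surroundings would be in a single state, and no chain arrives to change this.
Thus $|\partial A_t|\ge c|\omega^0_{m+1}|$. Now sum Eq.~(\ref{size}) over the
$O(t)$ trials begun before $t/2$ and over $m\ge t/(3T)$.
\end{proof}

Lemma~\ref{voter} and Eq.~(\ref{q}) prove part (b).

We can now finish part (a). We claim that for $r<0$
\begin{equation}
\Prob(X(i)>\ell\text{ at some time before }t)\le Cp\,(1+t). \label{first}
\end{equation}
Cut time into periods at the updates of $i$. Call the start of a period, and
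each update of a neighbour, a renewal. After a renewal, with probability $1/10$
we have $\sigma_i=-1$ and the next attempt in $N_i$ is at $i$. This event is
independent of the past and of the values of $X$ just drawn. When it occurs,
either $X(i)>\ell$ already or that attempt ends the period. So $X(i)$ can first
exceed $\ell$ in a given period only if some four of the first $J+3$ values
drawn on its bonds have sum above $\ell$, where $J$ is an independent geometric
variable of mean $10$. This has probability at most
$p\,\E\binom{J+3}{4}=Cp$. On average at most $1+t$ periods begin before $t$,
which gives Eq.~(\ref{first}).

Take a row of $2k+1$ cells with $k=O(\ell)$ and $e^{ck}\ge1/p$. There are
$O(\ell)$ sites within $M$ cells of it. With probability at least $3/4$, all of
them have $X(i)<\ell$, and so obey the $r=0$ rule, until time $c/(p\ell)$. By
(P3), at each time $mT$ in this range the central cell has an active site with
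probability at least $1/2$. Hence $\rho(r,mT)\ge c$. Since
$|\partial_t\rho|\le5$, we get $\tau(r)\ge c/(p\ell)$, which proves (a).

\subsection{Stability for $r>0$}

Call an update of $i$ \emph{forced} if $b_i=1$. Small bonds can persist for a
long time in inactive regions, so we must check that the history cannot make
forced updates likely.

\begin{lemma}\label{rare}
Let only finitely many sites make attempts. Condition on all attempt times, on
all sampled signs, and on which attempts before time $t$ were forced. Then the
current variables $X_{ij}$ are stochastically smaller than independent
exponential variables.
\end{lemma}

\begin{proof}
The conditioning determines which sampled variables are current. It says that a
certain sum of four variables is at most $\ell$ for each unsuccessful attempt,
and exceeds $\ell$ for each forced update. The variables in a sum of the second
kind were discarded at once. Condition also on all variables that are not
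current. What remains is a decreasing event in the current variables, and
Harris's inequality gives the claim.
\end{proof}

The sign process can therefore be generated, attempt by attempt, so that forced
updates occur only at attempts flagged independently with probability $p$. The
resulting bounds on local events pass to the infinite lattice by finite speed.
In particular, let $\mathcal F$ be the event of a forced update in a region of
space-time volume $V$ before time $s$. Then
\begin{equation}
\Prob(\mathcal F)\le pV,\qquad
\Prob(\mathcal F,\ b_0=1\text{ at time }s)\le p^2V. \label{two}
\end{equation}
For $j\sim0$, integrating over the common bond gives
\begin{equation}
\langle b_0b_j\rangle\le\int_0^\infty e^{-x}\,
\Prob(X_1+X_2+X_3>\ell-x)^2\,dx\le C\eps, \label{bb}
\end{equation}
where $X_1,X_2,X_3$ are independent exponential variables.

\begin{lemma}\label{relax}
Let $r\ge0$ be small and let $\sigma$ be the sign field at any time $mT$. Then,
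uniformly in $m$ and finite $A$,
\[
\E\,|S_t\chi_A(\sigma)-q(A)|\le Ce^{-ct}.
\]
This remains true if $r$ was reset to zero at some earlier time, if $\sigma$ has
law $\nu$, and if $\sigma$ is altered on $N_0$.
\end{lemma}

\begin{proof}
In the comparison above, close $(z,m)$ also when a flag occurs within $M$ cells
in its time step. For small $r$ the good cells still dominate
$\omega_m^{\Z^d}$. Now
\[
S_t\chi_A(\sigma)=\Prob(A_{t-1}=\emptyset)
+\E[S_1\chi_{A_{t-1}}(\sigma);A_{t-1}\ne\emptyset],
\]
with $A_{t-1}$ independent of $\sigma$. By Lemma~\ref{voter}, it suffices to
bound the last term when $|\partial A_{t-1}|\ge ct$. Choose $c't$ well separated
cells meeting $\partial A_{t-1}$, and let $J$ of them be good for $\sigma$.
Lemma~\ref{parity}, applied to these cells enlarged by $2$, gives the bound
$(1-c)^J$. Its mean is the probability that no good cell remains when each chosen
cell is kept with probability $c$. By (P1) this is exponentially small in $t$.

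Altering $\sigma$ on $N_0$ changes $J$ by at most $5$, and resetting $r$ only
removes forced updates. The case of $\nu$ follows by taking $r=0$ and
$m\to\infty$.
\end{proof}

Suppose that the $r=0$ dynamics is started from the field at a time $mT$, or
from $\nu$. Then, for any later time interval of length $h$,
\begin{equation}
\Prob(i\text{ is not updated in the interval})\le Ce^{-c\sqrt h}. \label{idle}
\end{equation}
Indeed, the interval contains $c\sqrt h$ disjoint pieces of length
$g\asymp\sqrt h$ whose ends are multiples of $T$. Given the field $\sigma$ at
the start of a piece, $i$ is updated in it with probability at least
$c\,S_{g-1}n_i(\sigma)$. By Lemma~\ref{relax}, this exceeds $c\rho_0/2$ except
with probability $Ce^{-cg}$.

\subsection{The singularity}

To have $b_0=1$, the four variables at the origin must have a large sum without
having caused an earlier update. The next lemma computes the probability of
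this. Here $X(\Gamma)$ is the sum of the variables in $\Gamma$.

\begin{lemma}\label{poly}
Let $\Gamma_0,\dots,\Gamma_m$ be quadruples from a family of independent
exponential variables, with $\Gamma_k\ne\Gamma_0$ for $k\ge1$. Then
\[
F(\ell):=\Prob\big(X(\Gamma_0)>\ell,\ X(\Gamma_k)\le\ell\text{ for }k\ge1\big)
=\eps\,\Pi(\ell)+O(m\eps^{11/9}),
\]
where $\Pi(\ell)=\ell^3/6+(1-\Delta)\ell^2/2+\cdots$ is a cubic polynomial with
coefficients $O(m+1)$. We have $\Delta\ge0$, and $\Delta>0$ if some $\Gamma_k$
shares three variables with $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $x$ denote the values on $\Gamma_0$ and write their sum as $\ell+Z$. Their
density is $\eps e^{-Z}$. Hence
\[
F(\ell)=\eps\,\E\,\mathrm{Vol}\{x\ge0:\ x(\Gamma_0)=\ell+Z,\
x(\Gamma_0\setminus\Gamma_k)\ge y_k\text{ for }k\ge1\}.
\]
Here $Z$ is an independent exponential variable,
$y_k=Z+X(\Gamma_k\setminus\Gamma_0)$, and volume is measured in three of the
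coordinates. Put $y=\max y_k$, with $y=0$ if $m=0$.

If $\ell>4y$, the set $I$ of coordinates exceeding $y$ is nonempty, and every
constraint involving $I$ holds automatically. The part with a given $I$ has
volume
\[
\int\frac{(\ell+Z-x(I^c)-|I|y)^{|I|-1}}{(|I|-1)!}\,dx_{I^c},
\]
taken over a subset of $[0,y]^{I^c}$ that does not depend on $\ell$. The sum
over $I$ is a cubic in $\ell$ with coefficients $O((1+Z+y)^3)$. Let $\Pi$ be its
mean. If $\ell\le4y$, both the volume and the cubic are $O((1+y)^3)$. Each $y_k$
is a sum of at most five exponential variables, so this case contributes
$O(me^{-2\ell/9})$.

The full simplex has volume $(\ell+Z)^3/6$. Constraints with
$|\Gamma_0\setminus\Gamma_k|\ge2$ remove a volume $O(\ell)$. The constraints on
one given coordinate remove $\frac12\ell^2\max y_k+O(\ell)$, with the maximum
taken over those constraints. So $\Delta$ is the sum of the means of these
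maxima.
\end{proof}

Consider the stationary $r=0$ process, together with its attempts, on the time
interval $(-\infty,0]$, and write $\E_\nu$ for its expectation. Let $\Gamma_0$
be the quadruple of variables at the origin at time zero. Let
$\Gamma_1,\dots,\Gamma_m$ be the quadruples that meet $\Gamma_0$ and were
examined by earlier unsuccessful attempts. These attempts were made in $N_0$
after the last update of the origin, so $m$ has all moments by
Eq.~(\ref{idle}).

Let $Y$ be the indicator that $\sigma_0=1$ and that the origin has made no
attempt after the last update in $N_0$. On $Y=1$, Lemma~\ref{poly} assigns a
polynomial $\Pi$ to the history. If $\sigma_0=1$ and $Y=0$, then some $\Gamma_k$
equals $\Gamma_0$ and $F=0$.

\begin{lemma}\label{source}
For small $r>0$, uniformly in $s\ge2\ell^4$ and $A\subset B_{\ell^5}$,
\[
\langle b_0\chi_A\rangle_s=\eps\,\E_\nu[Y\Pi(\ell)\chi_A]+O(\eps^{11/9}).
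\]
\end{lemma}

\begin{proof}
Put $h=\ell^3$, and let $s_0$ be a multiple of $T$ with
$\ell^4\le s-s_0\le\ell^4+T$. The \emph{reference process} follows the true
dynamics until $s_0$ and the $r=0$ rule afterwards, with the same attempts and
fresh values. By finite speed, we may delete or restore the attempts outside
$B_{2\ell^5}$ after $s_0$, in both processes, at a cost $O(\eps^2)$. Delete them
for now. The remaining space-time volume is $V=O(\ell^{14})$.

Call an attempt in $(s_0,s]$ an \emph{alarm} if it finds $b_i=1$ in the
reference process. The two processes agree until the first alarm, which is the
first forced update after $s_0$. By Eq.~(\ref{two}),
\[
\langle b_0\chi_A\rangle_s=\E_{\rm ref}[b_0\chi_A;\text{no alarm}]+O(p^2V).
\]
By Eq.~(\ref{idle}), except with probability $O(\eps^2)$, the reference process
updates every site of $N_0$ in $(s_0,s-h)$ and the origin in $(s-h,s)$. The
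quadruples $\Gamma_k$, defined now at time $s$, then consist of variables
sampled after $s_0$. Such variables are independent of the reference sign
history. Given this history, alarms whose quadruples avoid $\Gamma_0$ are
independent of $X(\Gamma_0)$. Ignoring them costs at most
$p\,\Prob(\text{some alarm})\le p^2V$. Restoring the deleted attempts, we obtain
\begin{equation}
\langle b_0\chi_A\rangle_s=
\E_{\rm ref}[(1-n_0)\chi_AF(\ell);\ 0\text{ is updated in }(s-h,s)]
+O(\eps^2\ell^{20}). \label{ref}
\end{equation}

It remains to replace the reference process by the stationary one. Let $J$ be
the number of attempts in $(s-h,s)$ at the at most $13$ sites within two steps
of the origin. The event in Eq.~(\ref{ref}) and the overlaps of the $\Gamma_k$
are determined by these attempts and by the signs they find. Fix their times and
sites, and sum over the $2^J$ sign patterns.

Each term is a number in $[0,1]$ times the result of applying to $\chi_A$ a
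sequence of operators. These are $n_jU_j$, $1-n_j$, and the evolution without
attempts at those sites. Each maps any $\chi_B$ to a combination of such
functions with total absolute weight at most one. For the last operator this
follows from Eq.~(\ref{dual}) with those sites frozen. So the conditional
expectation in Eq.~(\ref{ref}), given the field at time $s-h$, is
$\sum_Bc_B\chi_B$ with $\sum|c_B|\le\E\,2^J\le e^{13h}$.

By Lemma~\ref{relax}, applied from $s_0$ to $s-h$, replacing the law of this
field by $\nu$ costs at most $Ce^{13\ell^3-c\ell^4}=O(\eps^2)$. Finally we drop
the restriction on the update by Eq.~(\ref{idle}) and apply Lemma~\ref{poly}.
\end{proof}

We turn to part (c). On functions of $\sigma$, the true generator acts as
$\mathcal L+\sum_ib_i(U_i-1)$. Choose $\theta\in[\ell^4,\ell^4+T]$ so that
$t-\theta$ is a multiple of $T$. Differentiating $\langle S_un_0\rangle_{t-u}$
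in $u$ and using translation invariance gives
\begin{equation}
\rho(r,t)=\langle S_\theta n_0\rangle_{t-\theta}+\langle b_0\rangle_t
+\int_0^\theta\langle b_0G_u\rangle_{t-u}\,du, \label{duh}
\end{equation}
where
\[
G_u=\sum_i(U_0-1)S_un_i
=\frac12\sum_i\E\big[\chi_{A_u};\,0\in\partial A_u\ \big|\ A_0=\{i\}\big].
\]
The first term of Eq.~(\ref{duh}) is $\rho_0+O(\eps^2)$ by Lemma~\ref{relax}. By
finite speed, the functions $\chi_A$ in $G_u$ have total weight at most
$C(1+u)^d$. For $u\le\theta$, those with $A\not\subset B_{\ell^5}$ have weight
$O(\eps^2)$. Lemma~\ref{source} thus applies to the other two terms, with total
error $O(\eps^{11/9}\ell^{12})=O(r^{6/5})$.

By Lemma~\ref{relax}, each term $(U_0-1)S_un_i$ has norm at most $Ce^{-cu}$ in
$L^1(\nu)$. The sum over $|i|>C(1+u)$ is uniformly $O(e^{-cu})$ by finite speed.
Since $|G_u|\le C(1+u)^d$, the norm of $G_u$ in $L^2(\nu)$ also decays
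exponentially. Hence $G=\int_0^\infty G_u\,du$ converges in $L^2(\nu)$, and
extending the integral to infinity costs $O(\eps^2)$. This proves
Eq.~(\ref{main}) with
\begin{equation}
P(\ell)=\E_\nu[\,Y\,\Pi(\ell)\,(1+G)\,]. \label{P}
\end{equation}
In particular, at late times
\begin{equation}
\rho-\rho_0=\tfrac83K\,r\ln^3(1/r)+O(r\ln^2r),\qquad K=\E_\nu[Y(1+G)].
\label{K}
\end{equation}

For part (d), note that every update in $N_0$ makes $\sigma_0$ a fair sign. Thus
$\partial_t\langle n_0\rangle=\sum_{j\in N_0}\langle a_j(\frac12-n_0)\rangle$.
With $H=1+\sum_{j\sim0}n_j$, this can be rewritten as
\begin{equation}
\sum_{j\sim0}\langle a_0a_j\rangle=\tfrac32\rho+\langle b_0H\rangle
+\sum_{j\sim0}\langle b_0b_j\rangle-\partial_t\langle n_0\rangle. \label{sum}
\end{equation}
The last term disappears in the time average. At $r=0$ the $b_i$ are absent, and
$\kappa(0)=\frac38$ follows. For $r>0$, Lemmas~\ref{poly} and~\ref{source} give
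\[
\langle b_0H\rangle=p\,\E_\nu[YH]-\tfrac12\eps\ell^2\,\E_\nu[YH\Delta]
+O(\eps\ell).
\]
The first coefficient can be found exactly. In the stationary process, each
update in $N_0$ resets $Y$ to $0$ or $1$ with equal probabilities, and an
unsuccessful attempt at the origin sets it to $0$. Since $n_0Y=0$,
\[
0=\sum_{j\in N_0}\E_\nu[n_j(\tfrac12-Y)]-\E_\nu Y=\tfrac52\rho_0-\E_\nu[YH].
\]
Now average Eq.~(\ref{sum}) over time, divide by the average of $4\rho$, and use
Eqs.~(\ref{main}) and~(\ref{bb}). This gives Eq.~(\ref{kappa}) with
$\gamma=\E_\nu[YH\Delta]/(8\rho_0)$.

Since $\rho_0>0$ and $\kappa(0)<1$, with positive probability the origin is
positive and has a negative neighbour. An attempt at the origin may then be
followed by an update of this neighbour that leaves $\sigma_0=1$, with no other
attempt nearby. Such a history has $Y=1$ and $\Delta>0$. Hence $\gamma>0$, and
the proof is complete.

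\section{Triangular ladder}

The triangular ladder is the chain $\Z$ with bonds between sites at distances
one and two. Section II and the Appendix use only the following properties of
the lattice.
\begin{enumerate}
\item Each site has four bonds, and two sites share at most one.
\item The lattice has the symmetries of $\Z^d$.
\item Boxes are connected and bonds have length at most two.
\item Liggett's theorem holds.
\end{enumerate}
The ladder has all four properties. The proofs therefore apply with $d=1$, when
boxes, cells and columns are read as intervals. In one dimension a large set can
have a small boundary, which is why Lemma~\ref{voter} follows both $A_t$ and its
complement.

The last property is essential. On a plain chain with two bonds per site,
Eq.~(\ref{dual}) still holds. There, however, $A_t$ started from one site is an
interval whose length is a symmetric random walk while it exceeds one. It dies
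out, so $\rho_0=0$. The ladder has a jump because its dual survives.

The simulations of Ref.~\cite{LIP} left open whether the relaxation time of the
ladder at $r=0$ is finite in the thermodynamic limit. Part (b) shows that it is.
A power law does occur, but on the absorbing side, where
$\tau(r)=|r|^{-1+o(1)}$ in both dimensions.

\section{Summary}

In both models the density of active sites tends to zero for every $r<0$. It
stays close to $\rho_0>0$ at $r=0$ and for small $r>0$. The jump $\rho_0$ is half
the survival probability of the threshold voter model started from one site.
Equation~(\ref{main}) excludes every law $\rho-\rho_0\sim r^\beta$ with
$\beta<1$, and Eq.~(\ref{K}) establishes the leading term of Hinrichsen's
formula, with $A=2K$.

The steady state is nevertheless singular as a function of $W$. With
$x=W-\frac12$, Eq.~(\ref{kappa}) reads
\[
\kappa=\frac38+\frac54x-\big(12\gamma+o(1)\big)\frac{x}{\ln(1/x)}.
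\]
The last term is a memory effect. When a neighbour is updated, a site keeps
three bonds which may already have been examined, and $W$ does not account for
this.

Three questions remain open. We have not proved that $K\ne0$, although the fits
$A=1.4(1)$ for $d=1$ and $A=1.1(1)$ for $d=2$ in Ref.~\cite{HIN2} indicate that
it is positive. The term $r\ln^3(1/r)$ is proved to be present in $\kappa$, and
hence in at least one of the densities of active sites and of active pairs.
Next, our proof of activity covers an interval $0\le r<r_0$ and not all positive
$r$. Finally, for $r>0$ we control $\rho(r,t)$ at all late times to within
$O(r^{6/5})$, but we do not show that it converges.

\appendix*
\section{Proof of Lemma~\ref{spread}}

We adapt the construction of Bezuidenhout and Grimmett~\cite{BG}, as presented
in Ref.~\cite{BOOK}. The scales $L,T$ below are unrelated to those of Sec.~II.

Reversing time turns $\eta$ into a process $\xi$, in which heads at an occupied
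site $i$ fill $N_i$ and tails vacate $i$. We have
$\Prob(\eta^A_t\cap B\ne\emptyset)=\Prob(\xi^B_t\cap A\ne\emptyset)$, so it
suffices to prove the first claim for $\xi$. Liggett's theorem says that $\xi$
survives from one site with positive probability. Given a small $\alpha>0$, by
ergodicity there is $a$ such that $\xi^{B_a}$ dies with probability less than
$\alpha^2$. A fully occupied translate of $B_a$ is called a seed.

\emph{From one seed to another.} Start from $B_a$ and use only the attempts in
$B_L\times[0,T]$. Let $J_1$ be the number of occupied sites of $B_L$ at time
$T$. An exit is a point $(j,t)$ with $j\notin B_L$ that receives a birth. Let
$J_2$ be the largest size of a set of exits in which any two at the same site
are more than one time unit apart.

Given these attempts, the full process dies with probability at least
$c^{J_1+J_2}$. Indeed, require a tail and no head in $[T,T+1]$ at each of the
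$J_1$ sites. For each of the $J_2$ exits $(j,t)$, require no head at $j$ in
$[t-1,t+2]$ and a tail in $(t+1,t+2]$. These events are positively correlated
and force extinction. By L\'evy's zero-one law, $J_1+J_2\to\infty$ on survival
along any increasing sequence with $L,T\to\infty$. Similarly
$|\xi_T|\to\infty$ on survival.

Fix $N$. For every large $T$, $\Prob(J_1\le N)<\alpha$ when $L$ is large. For
fixed $L$ this probability is continuous in $T$ and tends to one. There is thus
an increasing sequence $L,T\to\infty$ along which it equals $\alpha$. Far along
it, Harris's inequality gives
\[
\Prob(J_1\le N)\,\Prob(J_2\le N)\le\Prob(J_1+J_2\le2N)<\alpha^2,
\]
so $\Prob(J_2\le N)<\alpha$.

Split the top into $2^d$ symmetric pieces and the sides into $d2^d\le8$
symmetric pieces. By Harris's inequality again, a given piece has more than
$N/8$ of the counted points with probability at least $1-\alpha^{1/8}$. A
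fraction $c_a$ of these points have independent chances, each at least $c_a$, to
grow a seed in unit time using attempts outside $B_L\times[0,T]$. Take $N$ and
then $L$ large, and put $\alpha'=2\alpha^{1/8}$ and $T'=T+1$. Each of the
following steps then succeeds within $B_{2L}$ with probability at least
$1-\alpha'$, and so does each of its reflections.
\begin{itemize}
\item Top step: there is a seed centred in $[0,L]^d$ at time $T'$.
\item Side step: a seed centred in $[L,2L]\times[0,L]^{d-1}$ appears by time
$T'$.
\end{itemize}

\emph{Steering.} For $z\in\Z$ let $D_z=4Lz\ee+[-2L,2L]\times[-L,L]^{d-1}$. Start
from a seed centred in $D_z$ at a time in $[0,T']$. At most four side steps
bring the centre into $D_{z+1}$. At most five top steps then bring the time into
$[5T',6T']$. In each step we reflect the free coordinates towards the centre of
$D_{z+1}$. By the strong Markov property this succeeds with probability at least
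$1-9\alpha'$, within distance $8L$ of that centre.

Call a set $z$-ready if, restricted to $B_{8L}(4Lz\ee)$, it produces a seed
centred in $D_z$ during $[0,T']$ with probability at least $1-\sqrt{\alpha'}$.
Start from a $z$-ready set and restrict the process to $B_{12L}(4Lz\ee)$. Apply
Markov's inequality to the conditional probability, at time $5T'$, that the
steering fails. It shows that the set at that time is $(z+1)$-ready with
probability at least $1-10\sqrt{\alpha'}$. The same holds for $z-1$.

The range of dependence of these events does not depend on $\alpha$. For a fixed
small $\alpha$, the ready indices at times $5mT'$ therefore dominate oriented
percolation satisfying (P1) and (P2)~\cite{LSS}. During an open step from a
ready index $z$, the process has a particle in $B_{12L}(4Lz\ee)$ at all times.

\emph{Conclusion.} Given $j$, take $R=4L(j+5)$, so that $B_R$ is $z$-ready for
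$|z|\le j$. Work in one parity class. By (P1) and (P2), for large $m$ the
percolation from these indices extends beyond both $\pm m/3$, except with
probability $Ce^{-cj}$. By (P1), a given interval of length $j$ in $[-m/3,m/3]$
is reached from level zero, except with probability $Ce^{-cj}$. By planarity it
is then reached from $[-j,j]$. Taking $j$ large proves the first claim with
$v=L/(5T')$.

For the second claim, take $R'\gg R$. A uniformly random subset of $B_{R'}$
contains a translate of $B_R$ with probability close to one, and we apply the
first claim to that translate.\hfill$\square$

\end{document}
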